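# A short proof of the scaling limit of the planar minimal spanning tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garban, Pete and Schramm proved that the minimal spanning tree of the triangular lattice has a scaling limit, invariant under translations, rotations and scalings. We give a shorter proof. Like theirs, it starts from the scaling limit of near-critical percolation, but it uses only the statement of that result and classical arm estimates. We show directly that two labellings with nearly the same quad crossings have, with high probability, nearly the same minimal spanning tree.

## 1. The theorem and what is new

Give the sites of the triangular lattice $\eta\mathbb T$ independent uniform labels $V(x)\in[0,1]$. Order the edges $xy$ lexicographically by $(V(x)\vee V(y),\,V(x)\wedge V(y))$. Deleting every edge that is the largest on some cycle gives the minimal spanning tree $\mathsf{MST}_\eta$.

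We use the space of Aizenman, Burchard, Newman and Wilson [1], as in [6, §2.1]. Give $\hat{\mathbb C}$ the spherical metric $2|dz|/(1+|z|^2)$. An *$\ell$-tree* is a continuous map from a finite reference tree with $\ell$ leaves into $\hat{\mathbb C}$, up to monotone reparametrisation of edges and contraction of edges on which it is constant. The $\ell$-trees form a complete separable metric space, whose metric is generated by the uniform distance between maps on a common reference tree.

For a lattice spanning tree $T$, let $T(x_1,\dots,x_\ell)$ be the subtree spanned by the sites $x_i$. We make each $x_i$ a leaf by attaching a pendant edge on which the map is constant. Then $T$ is recorded as $(\mathcal F^{(\ell)})_{\ell\ge1}$, where $\mathcal F^{(\ell)}$ is the closure of the set of these $\ell$-trees. This sequence belongs to the space $\Omega$ of essential spanning forests, which is complete for
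$$d_\Omega(\mathcal F,\mathcal F')=\sum_{\ell\ge1}2^{-\ell}\,d_{\rm Haus}\big(\mathcal F^{(\ell)},\mathcal F'^{(\ell)}\big).$$

**Theorem** (Garban–Pete–Schramm [6, Theorem 1.1]). *As $\eta\to0$, $\mathsf{MST}_\eta$ converges in distribution in $(\Omega,d_\Omega)$. The limit law is invariant under translations, rotations and scalings.*

**Previous work.** Subsequential limits of planar minimal spanning trees were obtained in [1]. Camia, Fontes and Newman [3] proposed describing the limit by following how near-critical clusters merge. This was carried out in [6], building on the near-critical scaling limit [5]. To my knowledge, [6] is the only earlier proof. Its method is also the basis of Yao's recent work on near-critical loops [11].

The proof in [6] constructs approximating trees in the continuum. It uses:

- Poisson processes on pivotal measures, and convergence of the coloured sets of pivotals;
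- the networks of [5], enhanced by "routers", whose existence requires a lower bound on cluster volumes;
- two ring lemmas, cut-off trees, and a passage from tori to the plane.

**What is new.** The proof below needs none of these steps. It compares two discrete trees in the plane, and shows that the laws of $\mathsf{MST}_\eta$ are Cauchy. First, close quad crossings force connected sets to be close in Hausdorff distance (Lemma 4). This identifies the large subcritical clusters of the two configurations and the sites that join them. Both trees then follow the minimal spanning forest of the *same* finite graph (Proposition 5). Comparing the lattice with a similar copy of itself gives all three invariances at once.

The near-critical limit, (F4) below, remains a deep input, as it is in [6]. It concerns only quad crossings, and we use nothing from its construction. No result proved in [6] is used, and we do not need the tightness theorem of [1]. The one estimate involving two percolation parameters, Lemma 2, is proved here.

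**Borrowed ideas.** Contracting subcritical clusters is the idea of [3, 6]. Lemma 2 is a form of the near-critical stability of [7], [4, Lemma 6.3] and [5, Lemma 8.4], and its induction on scales follows [5]. Gluing along fixed lines by means of a four-arm exponent larger than 1 comes from Schramm and Smirnov [9]. Hausdorff limits of critical clusters were obtained by Camia, Conijn and Kiss [2].

## 2. Notation and inputs

Distances are Euclidean unless stated otherwise, and $B_M$ is the disc of radius $M$ about $0$. Write $\|x-z\|$ for graph distance and $A_z(m,n)=\{x:m\le\|x-z\|\le n\}$, rounding radii down. Let $\pi(m,n)$ be the critical probability of four alternating arms across this annulus, with $\pi(m,n)=1$ if $m\ge n$.

Let $r_\eta\asymp\eta^2/\pi(1,1/\eta)$ be the near-critical rate of [5], and put
$$p_\eta(t)=\tfrac12e^{tr_\eta}\quad(t\le0),\qquad p_\eta(t)=1-\tfrac12e^{-tr_\eta}\quad(t\ge0).$$
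A site is *$t$-open* if $V(x)\le p_\eta(t)$, and *$t$-closed* otherwise. A *$t$-cluster* is a component of the $t$-open sites. An event depending on a parameter $\varepsilon$ is *likely for small $\varepsilon$* if $\lim_{\varepsilon\to0}\liminf_{\eta\to0}\mathbb P=1$. "Likely for large" has the analogous meaning.

The first three inputs are classical facts about percolation at a single parameter.

**(F1) Critical arms** [7; 8, §§4–5; 10]. There are $c,C>0$ such that, for $1\le l\le m\le n$,
$$\pi(l,m)\pi(m,n)\asymp\pi(l,n),\qquad C^{-1}(m/n)^{2-c}\le\pi(m,n)\le C(m/n)^{1+c}.$$
Six alternating arms cross $A_z(1,n)$ with probability at most $Cn^{-2-c}$.

**(F2) Inside the critical window** [7; 8, §§3, 6, 7]. Fix $t$. Up to $1/\eta$ lattice steps, the Russo–Seymour–Welsh (RSW) bounds hold at level $t$, and the four- and six-arm probabilities are comparable to the critical ones. The constants depend on $t$. At $t=0$, RSW holds on all scales.

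**(F3) The ends of the window** [7; 8, §7]. Fix a disc $D$ and $s>0$. It is likely for large $t$ that one $t$-cluster meets every connected set of sites in $D$ of diameter at least $s$. It is likely for large $-t$ that all $t$-clusters meeting $D$ have diameter at most $s$. Both statements come from gluing finitely many rectangle crossings, whose probabilities tend to 1 by Kesten's theorem.

For the last input, recall the quad-crossing space $\mathscr H$ of [9]. A *quad* is an embedding of $[0,1]^2$ in $\mathbb C$, and quads carry the uniform metric. A quad is *crossed* if a connected subset of it, covered by open hexagons, joins its two marked sides, the images of $\{0\}\times[0,1]$ and $\{1\}\times[0,1]$. Let $\omega_\eta(t)\in\mathscr H$ be the set of quads crossed at level $t$.

The space $\mathscr H$ is compact and metrisable; fix a metric $d_{\mathscr H}$. If $U$ is an open neighbourhood of a quad $Q$, then $\{\omega:Q\in\omega\}$ and $\{\omega:\omega\cap U=\emptyset\}$ are disjoint, and closed by the definition of the topology. Hence
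$$\text{if } d_{\mathscr H}(\omega,\omega')\text{ is small enough, depending on }Q,U,\text{ then }\ Q\in\omega\ \Rightarrow\ \omega'\cap U\neq\emptyset.\tag{1}$$

**(F4) The near-critical limit** [5, Theorems 1.5 and 10.3]. As $\eta\to0$, the process $(\omega_\eta(t))_{t\in\mathbb R}$ converges in law, in the Skorokhod topology, to a process $\omega_\infty$. For every similarity $f(z)=z_0+z_1z$, the process $t\mapsto f\big(\omega_\infty(|z_1|^{3/4}t)\big)$ has the same law as $\omega_\infty$.

Call $t$ *regular* if $\omega_\infty$ is almost surely continuous at $t$. All but countably many levels are regular, and finite-dimensional distributions converge at regular levels.

We need only the following standard properties of the tree.

**Lemma 1.** *Almost surely, $\mathsf{MST}_\eta$ is a spanning tree, and for every $t$ the tree path between two sites of a $t$-cluster stays in that cluster. For fixed $M$, it is likely for large $M'$ that all tree paths between sites of $B_M$ stay in $B_{M'}$.*

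*Proof.* Let $T_n$ be the minimal spanning tree of the graph ball of radius $n$. The edges with two $t$-open ends form an initial segment of the edge order. By Kruskal's algorithm, each $t$-cluster of the ball is therefore connected in $T_n$.

Suppose the ball contains a $0$-open circuit surrounding $B_M$, and a $0$-closed circuit surrounding that one. Consider a $T_n$-path between sites of $B_M$. Any excursion outside the open circuit begins and ends on it, so is $0$-open. The path thus stays inside the closed circuit. By RSW such circuits exist almost surely, and it is likely for large $M'$ that they exist in $B_{M'}$.

It follows that the $T_n$-path between two given sites equals some fixed path $\gamma$ for infinitely many $n$. An edge that is the largest on a cycle is absent from $T_n$ for all large $n$, so $\gamma\subset\mathsf{MST}_\eta$. Since $\mathsf{MST}_\eta$ has no cycles, all the claims follow. ∎

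## 3. Lakes and gates

Fix levels $a\le b$. A *lake* is an $a$-cluster. A site is *grey* if it is $b$-open and $a$-closed, which has probability $O(r_\eta)$. Two sets of sites are *separated* if they are disjoint and no lake meets both.

Let $W_z(m,n)$ be the event that $A_z(m,n)$ has two disjoint $b$-open crossings such that no $a$-cluster *of the annulus* meets both. For $m\ge n$, let it be the sure event. It depends only on the labels in the annulus, and it implies the same event for each concentric sub-annulus. It occurs whenever two separated $b$-open connected sets cross the annulus.

By (F1), for $R\le1$,
$$r_\eta\sum_{1\le2^j\le R/\eta}4^j\pi(1,2^j)\ \le\ C\sum_{1\le 2^j\le R/\eta}\frac{(2^j\eta)^2}{\pi(2^j,1/\eta)}\ \le\ CR^c.\tag{2}$$

**Lemma 2.** *There are $K<\infty$ and $R\in(0,1]$, depending on $a,b$, such that $\mathbb P(W_z(m,n))\le K\pi(m,n)$ for all small $\eta$ and $1\le m\le n\le R/\eta$.*

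*Proof.* By (F1) it suffices to treat dyadic radii. Write $w_{i,k}=\mathbb P(W_0(2^i,2^k))$ and $\pi_{i,k}=\pi(2^i,2^k)$, both equal to 1 if $k\le i$. If $k\le i+2$, then $\pi_{i,k}$ is bounded below. So let $k\ge i+3$.

On $W_0(2^i,2^k)$, choose two self-avoiding crossings that witness the event and have the fewest grey sites in total. Suppose first that they have no grey site in $A_0(2^{i+1},2^{k-1})$. Then two distinct $a$-clusters of this smaller annulus cross it, so it has four alternating arms at level $a$. This has probability at most $C\pi_{i,k}$.

Otherwise one crossing has a grey site $z$ with $2^j\le\|z\|\le2^{j+1}$, where $i+1\le j\le k-2$. No $a$-cluster of $A_0(2^i,2^k)$ meets this crossing both before and after $z$. Indeed, such a cluster would miss the other crossing, and rerouting through it would give a witness with fewer grey sites. Hence the four events
$$\{z\text{ is grey}\},\qquad W_z(1,2^{j-2}),\qquad W_0(2^i,2^{j-1}),\qquad W_0(2^{j+2},2^k)$$
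all occur. They depend on disjoint sets of sites. Summing over $z$ gives
$$w_{i,k}\le C\pi_{i,k}+Cr_\eta\sum_{j=i+1}^{k-2}4^j\,w_{0,j-2}\,w_{i,j-1}\,w_{j+2,k}.$$

Use induction on $k$, and for fixed $k$ downward induction on $i$. If the bound $w\le K\pi$ holds for the terms on the right, then (F1) and (2) give
$$w_{i,k}\le C_1(1+K^3R^c)\,\pi_{i,k},$$
with $C_1$ independent of $K$ and $R$. Take $K\ge2C_1$ large enough for the cases $k\le i+2$. Then take $R$ with $K^3R^c\le1$. ∎

We shall use three notions.

- An *$s$-gate* is a grey site $z$ adjacent to two separated $b$-open connected sets, each avoiding $z$ and of diameter at least $s$.
- An *$s$-contact* is a site adjacent to two distinct lakes of diameter at least $s$.
- For a finite union $L$ of segments, $\mathrm{Glue}(L;s,\varepsilon)$ is the following event. Whenever two $b$-open connected sets of diameter at least $s$ come within $\varepsilon$ of the same point $p\in L$, either they intersect, or an $a$-open path within distance $s$ of $p$ meets both.

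**Lemma 3.** *Fix $a\le b$, $s>0$, a disc $D$ and a finite union $L$ of segments.*

1. *$\mathrm{Glue}(L;s,\varepsilon)$ is likely for small $\varepsilon$.*
2. *It is likely for small $\varepsilon$ that distinct $s$-gates in $D$ are more than $\varepsilon$ apart.*
3. *If $a<b$, let $a=t_0<\dots<t_N=b$ have steps at most $2(b-a)/N$. It is likely for large $N$ that no two $s$-contacts in $D$ become open in the same interval $(t_{j-1},t_j]$, and that no site in $D$ is adjacent to three lakes of diameter at least $s$.*

*Proof.* Let $n=\lfloor\min(s/2,R)/\eta\rfloor$, so that $\pi(1,n)\le C\eta^2/r_\eta$. Constants may depend on the fixed data.

(1) Choose $O(1/\varepsilon)$ sites such that every point of $L$ is within $\varepsilon$ of one of them. If Glue fails, then $W_z(3\varepsilon/\eta,n)$ occurs at one of these sites. By Lemma 2 and (F1), this has probability $O(\varepsilon^{-1}\varepsilon^{1+c})$.

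(2) Let $x,y$ be $s$-gates with $2^j\le\|x-y\|<2^{j+1}$. Then $x$ and $y$ are grey, and $W_x(1,2^{j-2})$, $W_y(1,2^{j-2})$ and $W_x(2^{j+2},n)$ occur. These five events are independent. For $2^j\le2\varepsilon/\eta$, their joint probability is at most
$$Cr_\eta^2\,\pi(1,2^j)\,\pi(1,n)\le C\eta^2r_\eta\,\pi(1,2^j).$$
Sum over the $O(\eta^{-2})$ sites $x$, the $O(4^j)$ sites $y$, and these $j$. By (2), the total is $O(\varepsilon^c)$.

(3) The $s$-contacts are $a$-closed and are determined by the configuration at level $a$. Their number $Z$ in $D$ satisfies $\mathbb EZ\le C\eta^{-2}\pi(1,n)\le C/r_\eta$, so $Zr_\eta$ is tight. Given the configuration at level $a$, their labels are independent and uniform on $(p_\eta(a),1]$. The conditional probability that two of them open in the same interval is therefore at most $C(Zr_\eta)^2/N$.

Finally, a site adjacent to three such lakes has six alternating arms at level $a$. The expected number of these sites in $D$ is $O(\eta^{-2}n^{-2-c})$, which tends to $0$. ∎

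## 4. From quads to connected sets

Fix a similarity $f(z)=z_0+z_1z$ and two meshes $\eta,\eta'$. From now on we compare two configurations and their trees:
$$\omega(t)=\omega_\eta(t),\quad T=\mathsf{MST}_\eta;\qquad\qquad \omega'(t)=f\big(\omega_{\eta'}(|z_1|^{3/4}t)\big),\quad T'=f(\mathsf{MST}_{\eta'}).$$
In the second configuration, "$t$-open" refers to $\omega'(t)$. Facts (F2), (F3) and Lemmas 1–3 carry over to it by applying them before mapping by $f$. Both meshes are always taken much smaller than every other length in the argument.

**Lemma 4 (Shadowing).** *Fix $t$, $\kappa>0$ and a disc $D$. Suppose the configurations are coupled so that $d_{\mathscr H}(\omega(t),\omega'(t))\to0$ in probability as $\eta,\eta'\to0$. Then, with probability tending to 1, every $t$-open connected set $X\subset D$ of diameter at least $\kappa$, in either configuration, is within Hausdorff distance $\kappa$ of a $t$-open connected set $X'$ in the other.*

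We call $X'$ a *shadow* of $X$.

*Proof.* We choose, in order, scales $h<\kappa/50$, $h_1<h/10$ and $h_2<h_1/20$, with $h/h_2$ an integer. A *line* means one of the vertical lines $\operatorname{Re}z\in h\mathbb Z$. Let $L$ be the part of these lines in $D$. With probability as close to 1 as we like, both configurations satisfy:

- **(a)** Every curve in $D$ that runs along edges with $t$-open ends, and stays within distance $h$ of one line, has diameter at most $\kappa/4$.
- **(b)** $\mathrm{Glue}(L;h/2,2h_1)$ and $\mathrm{Glue}(L;h_1/2,3h_2)$ hold, with $a=b=t$.

For (a), place annuli of radii $2h$ and $4h$ along each line, with centres $10h$ apart. A curve violating (a) crosses at least $c\kappa/h$ consecutive annuli. By RSW and independence, this has probability $O(h^{-2}e^{-c'\kappa/h})$. Once $h$ is fixed, Lemma 3(1) provides $h_1$ and then $h_2$.

By symmetry, suppose $X$ belongs to $\omega(t)$. Let $\gamma$ be a walk in $X$ visiting all its sites, viewed as a polygonal curve.

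*Copying a chord.* A *chord* is a subcurve of $\gamma$ that lies in the closed strip between two lines at distance $h$ or $2h$, and whose endpoints lie on the boundary of that strip, at least $h_1$ apart. By (a), a chord crosses a quad of the following form. Its image is a rectangle of diameter at most $\kappa/3$ with corners in $h\mathbb Z^2$. Its marked sides are vertical edges of the grid $h_2\mathbb Z^2$ containing the endpoints of the chord.

A fixed finite family of quads suffices for all chords. By (1), with probability tending to 1, whenever $\omega(t)$ crosses one of these quads, $\omega'(t)$ crosses a quad within $h_2$ of it.

Each chord therefore has a *copy*: a $t$-open connected set of $\omega'$ that lies within $2h_2$ of the rectangle and comes within $3h_2$ of both endpoints of the chord. Every copy has diameter at least $h_1/2$.

*Joining the copies.* Let $\theta_0$ be the first time $\gamma$ is on a line. Let $\theta_{i+1}$ be the first time after $\theta_i$ that it is on a different line, and let $\theta_m$ be the last of these times. By (a), these times exist and $m\ge1$. Let $\sigma_i$ be the last time before $\theta_{i+1}$ that $\gamma$ is on the line of $\gamma(\theta_i)$. Put
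$$\beta_i=\gamma[\sigma_i,\theta_{i+1}]\quad(0\le i<m),\qquad \chi_i=\gamma[\sigma_{i-1},\theta_{i+1}]\quad(1\le i<m).$$
Each $\beta_i$ is a chord crossing a strip of width $h$, so its copy $\beta_i'$ has diameter at least $h/2$.

The curve $\chi_i$ starts where $\beta_{i-1}$ starts and ends where $\beta_i$ ends. It lies in the strip of width $2h$ centred on the line of $\gamma(\theta_i)$, with both endpoints on the boundary. There are two cases.

- If its endpoints are less than $h_1$ apart, then $\beta_{i-1}'$ and $\beta_i'$ both come within $2h_1$ of $\gamma(\sigma_{i-1})$. The first event in (b) joins them.
- Otherwise $\chi_i$ is a chord. The second event in (b) joins its copy to both $\beta_{i-1}'$ and $\beta_i'$.

The union $X'$ of these copies and joining paths is $t$-open and connected, and it lies within $\kappa$ of $X$. Conversely, $\gamma$ is covered by the $\chi_i$, its part before $\theta_1$, and its part after $\sigma_{m-1}$. Each of these pieces contains some $\beta_i$ and has diameter at most $\kappa/4$ by (a). So $X$ lies within $\kappa$ of $X'$. ∎

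## 5. The two trees have a common skeleton

**Proposition 5.** *Let $0<\rho<1/100$. For all small $\eta,\eta'$, there is a coupling in which the following holds with probability at least $1-\rho$. There are a finite tree $S$ and partitions of the sites of $T$ and $T'$ into subtrees $P_v$ and $P_v'$, indexed by the vertices $v$ of $S$, such that:*

- *contracting the parts turns each of $T$ and $T'$ into $S$;*
- *each $P_v\cup P_v'$ has spherical diameter at most $10\rho$.*

*Proof.* **Step 1: choice of parameters.** Choose $M$ so that $\mathbb C\setminus B_M$ has spherical diameter at most $\rho$. We make the following deterministic choices in order. Each listed property is to hold in both configurations, with probability at least $1-\rho/10$ for small meshes.

**(i)** By Lemma 1, choose $M'\ge M+2$ so that tree paths between sites of $B_{M+2}$ stay in $B_{M'}$. Put $D=B_{M'+2}$.

**(ii)** By (F3), choose a regular $a<0$ so that all lakes meeting $D$ have diameter at most $\rho$.

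**(iii)** Choose $\delta<\rho/100$ so that every tree path in $D$ of diameter at least $\rho$ meets a lake of diameter at least $\delta$.

To see that this is possible, use (F3) to find $b_1>0$ such that one $b_1$-cluster meets every connected set in $D$ of diameter at least $\rho/6$. By Lemma 3(2) for the levels $a,b_1$, choose $\delta$ so that the $\rho/6$-gates in $D$ are more than $3\delta$ apart.

A tree path of diameter at least $\rho$ contains five consecutive disjoint pieces of diameter at least $\rho/6$. The first and last meet the same $b_1$-cluster, so the middle three are $b_1$-open by Lemma 1. Also by Lemma 1, a tree path meets each lake in an interval. Every grey site of the third piece is therefore a $\rho/6$-gate. That piece contains two disjoint subpaths of diameter at least $\delta$ whose union has diameter at most $3\delta$. One of them has no grey site, so it lies in a lake.

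**(iv)** By (F3), choose a regular $b>0$ so that all lakes in $D$ of diameter at least $\delta/2$ lie in one $b$-cluster. From now on, grey sites and gates refer to the levels $a,b$.

**(v)** By Lemma 3(2), choose $s<\delta/2$ so that the $\delta/2$-gates in $D$ are more than $3s$ apart.

**(vi)** Likewise, choose $u<s/10$ so that the $s$-gates in $D$ are more than $8u$ apart.

**(vii)** Choose regular levels $a=t_0<\dots<t_N=b$ for which the conclusions of Lemma 3(3) hold with this $s$.

**(viii)** Choose $\kappa<u/10$ with the following property. Let $Z\subset D$ be a connected set of sites of either lattice, of diameter at least $2u$. If two $b$-open connected sets of one configuration both contain $Z$ in their closed $2\kappa$-neighbourhoods, then they are not separated.

This follows from $\mathrm{Glue}(L;u,3\kappa)$, where $L$ is the part in $D$ of the square grid of spacing $u$. Indeed, $Z$ comes within one lattice step of a point of $L$, and both sets have diameter at least $2u-4\kappa\ge u$.

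By (F4), the vectors $(\omega(t_j))_{j\le N}$ and $(\omega'(t_j))_{j\le N}$ have the same limit law. Couple them so that their distance tends to $0$ in probability, and sample the labels conditionally on them. By Lemma 4, with probability at least $1-\rho$ for small meshes, (i)–(viii) hold and shadows exist in $D$, with precision $\kappa$, at all the levels $t_j$. The rest of the proof is deterministic.

**Step 2: the large lakes correspond.** A *pair* $(\Lambda,\Lambda')$ consists of a lake of $\omega$ and a lake of $\omega'$, both contained in $B_{M'+1}$ and of diameter at least $s$, at Hausdorff distance at most $\kappa$. Distinct lakes are separated, so by (viii) each lake belongs to at most one pair.

*Every lake $\Lambda$ of diameter at least $2s$ that meets $B_{M'}$ belongs to a pair.* To see this, let $\Lambda'$ be the lake containing a shadow of $\Lambda$ at level $a$. It has diameter at least $s$, and both lakes lie in $B_{M'+1}$ by (ii). Let $\Lambda''$ be the lake containing a shadow of $\Lambda'$. Then $\Lambda$ lies within $\kappa$ of $\Lambda'$, which lies within $\kappa$ of $\Lambda''$. By (viii) with $Z=\Lambda$, we get $\Lambda''=\Lambda$. So $(\Lambda,\Lambda')$ is a pair.

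**Step 3: their connections correspond.** Let $(\Lambda_1,\Lambda_1')$ and $(\Lambda_2,\Lambda_2')$ be distinct pairs. We claim that, for each $j$,
$$\text{some $t_j$-open site is adjacent to both }\Lambda_1,\Lambda_2\iff\text{some $t_j$-open site is adjacent to both }\Lambda_1',\Lambda_2'.\tag{3}$$

By symmetry it suffices to prove one direction. Let $z$ be such a site for $\Lambda_1,\Lambda_2$. In each $\Lambda_i$, take a path $Z_i$ that starts at a neighbour of $z$ and has diameter between $2u$ and $3u$. Let $X'$ be a shadow of $Z_1\cup\{z\}\cup Z_2$ at level $t_j$. It lies in $D$ and has diameter at most $8u$. By (viii) with $Z=Z_i$, the sets $X'$ and $\Lambda_i'$ are not separated. Since $\Lambda_i'$ is a lake, they intersect.

In the union of $X'$ and the lakes it meets, take a self-avoiding path from $\Lambda_1'$ to $\Lambda_2'$ with the fewest grey sites. By minimality, no lake meets this path on both sides of a grey site. Each of its grey sites is therefore an $s$-gate, as witnessed by the two sides of the path together with $\Lambda_1'$ and $\Lambda_2'$.

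These grey sites all lie in $X'$, so by (vi) there is at most one. There is at least one because $\Lambda_1'\ne\Lambda_2'$. This site is $t_j$-open and adjacent to both lakes, which proves (3).

Define a finite graph $G$ whose vertices are the pairs. Join two pairs if the conditions in (3) hold for some $j$, and label the edge by the least such $j$, which is at least 1. The labels are distinct. Indeed, two edges labelled $j$ would give either two $s$-contacts opening in $(t_{j-1},t_j]$, or one site adjacent to three lakes of diameter at least $s$. Both are excluded by (vii).

Let $F$ be the minimal spanning forest of $G$. It consists of the edges whose ends are not joined by a path of smaller labels.

**Step 4: both trees follow $F$.** Call a pair an *anchor* if at least one of its lakes has diameter at least $\delta$ and meets $B_{M+1}$. By Step 2, every such lake belongs to an anchor, and by (iii) there is at least one. Both lakes of an anchor have diameter at least $\delta/2$ and lie in $B_{M+2}$.

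Let $\gamma$ be a path in $T$ between the lakes of two distinct anchors. It stays in $B_{M'}$ by (i). By (iv) and Lemma 1, it is $b$-open and meets each lake in an interval. Its grey sites are therefore $\delta/2$-gates, as witnessed by the two sides of $\gamma$ together with the end lakes.

By (v), the stretch of $\gamma$ between two consecutive grey sites lies in a lake of diameter at least $2s$. This lake belongs to a pair by Step 2. Hence $\gamma$ traces a self-avoiding path in $G$.

Every edge $e$ of this path belongs to $F$. To see this, let $e$ have label $j$, and let $z$ be the grey site through which $\gamma$ passes between the two lakes of $e$. If smaller labels joined the ends of $e$, these two lakes would lie in one $t_{j-1}$-cluster. By Lemma 1, $z$ would be $t_{j-1}$-open, contradicting the definition of $j$.

The same argument applies to $T'$. Since $F$ is a forest, $T$ and $T'$ trace the same path between any two anchors. Let $S$ be the subtree of $F$ spanned by the anchors.

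**Step 5: the partitions.** The lakes $\Lambda_v$, for $v\in S$, are disjoint subtrees of $T$. By Step 4, each edge of $S$ corresponds to a two-step path in $T$ joining its two lakes through a grey site. These grey sites are distinct by (vii).

Delete one edge from each of these two-step paths. This splits $T$ into subtrees $P_v$, where $P_v$ contains $\Lambda_v$ and meets no other lake of $S$. Contracting the $P_v$ gives $S$. Define $P_v'$ in the same way.

Let $x\in P_v\setminus\Lambda_v$, and follow $T$ from $x$ until just before it enters $\Lambda_v$. This path meets no lake of an anchor. By (iii), it has no subpath in $B_{M+1}$ of diameter at least $\rho$. So either its sites avoid $B_M$, or it has diameter less than $\rho$.

Spherical distance is at most twice Euclidean distance, so in both cases $x$ is within spherical distance $3\rho$ of $\Lambda_v$. The same holds for $P_v'$ and $\Lambda_v'$. By (ii), $\Lambda_v\cup\Lambda_v'$ has spherical diameter at most $4\rho$. Thus $P_v\cup P_v'$ has spherical diameter at most $10\rho$. ∎

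## 6. Proof of the theorem

We first show that, on the event of Proposition 5,
$$d_\Omega(T,T')\le100\rho.\tag{4}$$

Put $\varepsilon=10\rho$. All lattice edges have spherical length at most $\varepsilon$. Define $g:S\to\hat{\mathbb C}$ by sending each vertex $v$ to a site of $P_v$, and each edge to a shortest geodesic. These geodesics have length at most $3\varepsilon$. Let $q:T\to S$ and $q':T'\to S$ be the contraction maps. Then $g\circ q$ and $g\circ q'$ move every point by at most $5\varepsilon$.

Take sites $x_i\in P_{v_i}$ for $1\le i\le\ell$, and choose any $x_i'\in P_{v_i}'$. The subtree $T(x_1,\dots,x_\ell)$ meets each part in a connected set. So composing its parametrisation with $g\circ q$, and contracting the inner edges that lie within a single part, gives exactly the $\ell$-tree $g(S(v_1,\dots,v_\ell))$. The same $\ell$-tree arises from $T'(x_1',\dots,x_\ell')$.

These subtrees of $T$ and $T'$ are therefore at distance at most $10\varepsilon$. The argument is symmetric in $T$ and $T'$, and the bound passes to closures. Summing over $\ell$ with weights $2^{-\ell}$ gives (4).

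Since $\rho$ was arbitrary, we have shown that for every similarity $f(z)=z_0+z_1z$,
$$d_{\rm Prokhorov}\big(\mathrm{Law}(\mathsf{MST}_\eta),\ \mathrm{Law}(f(\mathsf{MST}_{\eta'}))\big)\longrightarrow0\qquad\text{as }\eta,\eta'\to0.\tag{5}$$

These laws live on a complete separable subspace of $\Omega$, namely the sequences of compact sets. Indeed, retracting a lattice spanning tree onto a finite subtree containing all sites of $B_M$ moves points by $O(1/M)$ on the sphere, so each $\mathcal F^{(\ell)}$ is totally bounded.

Taking $f$ to be the identity in (5) shows that the laws of $\mathsf{MST}_\eta$ are Cauchy. They therefore converge to a law $\mu$ on $\Omega$. A similarity $f$ is Lipschitz on the sphere and hence acts continuously on $\Omega$, so the laws of $f(\mathsf{MST}_{\eta'})$ converge to $f_*\mu$. By (5), $f_*\mu=\mu$. This gives invariance under translations, rotations and scalings. ∎
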